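\documentclass[reqno,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand*\mR{\mathbb{R}}
\newcommand*\mZ{\mathbb{Z}}
\newcommand*\mP{\mathbb{P}}
\newcommand*\mE{\mathbb{E}}
\newcommand*\cE{\mathcal{E}}
\newcommand*\cD{\mathcal{D}}
\newcommand*\cH{\mathcal{H}}
\newcommand*\one{\mathbf{1}}
\newcommand*\eps{\varepsilon}
\newcommand*\VO{V_\nu^\Omega}
\newcommand*\HO{H_\nu^\Omega}
\newcommand*\HD{H_\nu^D}

\begin{document}
\title{Exterior data in the Dirichlet problem for general symmetric L\'evy operators}
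\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary symmetric L\'evy measure and a bounded Lipschitz open set, we characterize the exterior data for which the nonlocal Dirichlet problem has a weak solution. We represent the solution by the Green and Poisson kernels and prove the Douglas identity for its energy. No density, isotropy or scaling of the measure is assumed. The main step shows that a symmetric pure-jump L\'evy process, started at almost any point of such a set, leaves it without hitting the boundary. The Lipschitz modulus of continuity is optimal for these results. For arbitrary bounded open sets we give a limiting form of the characterization.
\end{abstract}

\maketitle

\section*{Introduction}
We determine when the Dirichlet problem for a symmetric pure-jump L\'evy operator is solvable in the weak sense. Throughout, $\nu$ is a nonzero, nonnegative Borel measure on $\mR^n$ with
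\begin{equation}\label{Levy}
\nu(\{0\})=0,\qquad \nu(-A)=\nu(A)\ \text{ for Borel } A,\qquad \int_{\mR^n}(1\wedge|y|^2)\,\nu(dy)<\infty,
\end{equation}
and $\Omega\subset\mR^n$ is a nonempty bounded open set. Given $f\in L^2(\Omega)$ and $g\colon\Omega^c\to\mR$, the problem reads
\begin{equation}\label{DP}
\begin{cases}Lu=f&\text{in }\Omega,\\ u=g&\text{in }\Omega^c,\end{cases}
\qquad\text{where}\qquad Lu(x)=\mathrm{PV}\int_{\mR^n}(u(x)-u(x+y))\,\nu(dy).
\end{equation}

Following the work of Felsinger, Kassmann and Voigt \cite{FKV} on kernels with densities, Rutkowski \cite[Theorem 4.2]{R} proved that \eqref{DP} has a unique weak solution for every $\nu$ as in \eqref{Levy}, provided that $g$ extends to a function in the Sobolev space of $L$. This leaves the question of which $g$ extend. A sufficient condition is given in \cite[Corollary 6.11]{R} for $C^{1,1}$ domains and isotropic densities with a scaling property.

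The closest earlier answer is due to Bogdan, Grzywny, Pietruska-Pa\l uba and Rutkowski \cite[Theorem 2.3]{BGPR}. They showed that the least energy of an extension of $g$ equals the Douglas integral
\begin{equation}\label{Dintro}
\frac12\iint_{\Omega^c\times\Omega^c}(g(z)-g(w))^2\,\gamma(dz,dw),
\end{equation}
where $\gamma$ is built from $\nu$ and the Green kernel of $\Omega$. In their theorem $\nu$ is infinite and has a strictly positive, radial, nonincreasing $C^2$ density satisfying derivative and scaling bounds. Moreover, $|\partial\Omega|=0$ and $\Omega^c$ satisfies a volume density condition. For the fractional Laplacian, explicit trace norms were found by Dyda and Kassmann \cite{DK}, Grube and Hensiek \cite{GH}, and Grube and Kassmann \cite{GK}. For more general kernels, well-posedness is formulated in terms of the abstract space of restrictions, see \cite{FK,FHV}. Traces of general Dirichlet forms are described by Chen, Fukushima and Ying \cite{CFY}. Their formula concerns quasi-continuous functions already known to be traces, and its Feller measure may charge $\partial\Omega$, where a function defined almost everywhere has no values.

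Our aim is to remove every assumption on $\nu$ beyond \eqref{Levy}. We prove that on any bounded Lipschitz open set, \eqref{DP} is solvable if and only if \eqref{Dintro} and an explicit weighted $L^2$ norm of $g$ are finite, and that \eqref{Dintro} is then the least energy. This covers anisotropic measures, measures of finite range, those of processes with independent coordinates, and infinite atomic measures. In fact the boundary need only be locally the graph of a continuous function of finite $\nu$-energy. Such sets may violate the volume density condition. On the other hand, \cite{BGPR} admits unbounded sets and boundaries which are not graphs, and it contains pointwise estimates of $\gamma$, which we do not attempt here.

The main obstacle is to show that the Poisson kernel has total mass one, that is, that the associated process does not hit $\partial\Omega$ when it leaves $\Omega$. This question was studied by Millar \cite{Millar}, and by Wu \cite{Wu} for isotropic stable processes. Sztonyk \cite{Sz} settled it for Lipschitz domains under an additional hypothesis on the process, which holds in the rotation invariant case. We replace probabilistic estimates by a comparison of a solution with its translate. This device comes from the regularity theory of Savar\'e \cite{Sav}, and it was applied to the fractional Laplacian by Borthagaray and Nochetto \cite{BN}.

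Section \ref{sec:pre} fixes the notation and lists the results taken from \cite{R}. In Section \ref{sec:func} we define the Poisson kernel and the space of exterior data. Section \ref{sec:weak} contains the main result, Theorem \ref{main}, which also gives a criterion for every bounded open set. Its proof rests on the computation of the mass of the Poisson kernel (Theorem \ref{mass}). The consequence for L\'evy processes is drawn in Section \ref{sec:prob}. In Section \ref{sec:sharp} we show that the Lipschitz modulus of continuity cannot be replaced by any weaker one (Theorem \ref{sharp}).

\section{Preliminaries}\label{sec:pre}
All functions are real and Borel, and ``a.e.'' refers to the Lebesgue measure. We write:
\begin{itemize}
\item $(u,v)=\int_\Omega uv\,dx$, $(u,v)_{\mR^n}=\int_{\mR^n}uv\,dx$, and $\|\cdot\|_2$ for the norm of $L^2(\mR^n)$;
\item $\nu_x(A)=\nu(A-x)$ and $J(dx,dy)=\nu_x(dy)\,dx$;
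\item $\nu^\eps$ for the restriction of $\nu$ to $\{|y|>\eps\}$, with $\eps>0$ so small that $\nu^\eps\ne0$;
\item $\Gamma(u)(x)=\int_{\mR^n}(u(x)-u(y))^2\,\nu_x(dy)$;
\item $u^M=(u\wedge M)\vee(-M)$, $T_hu(x)=u(x-he_n)$, and $\theta(t)=(1-|t|)_+$.
\end{itemize}
By Tonelli's theorem and \eqref{Levy}, $J$ is symmetric, and it vanishes on $Z\times\mR^n$ and $\mR^n\times Z$ if $|Z|=0$. Hence the forms below are unaffected by changing functions on null sets, even for singular $\nu$. Let
\[
\langle u,v\rangle_\nu=\frac12\iint_{\mR^{2n}}(u(x)-u(y))(v(x)-v(y))\,J(dx,dy).
\]
Let $\cE_\nu(u,v)$ be the same expression with the integral restricted to $\mR^{2n}\setminus(\Omega^c\times\Omega^c)$, and put $\cE_\nu(u)=\cE_\nu(u,u)$. The two forms agree if one of the arguments vanishes on $\Omega^c$. The Sobolev spaces of \cite{FKV,R} are
\begin{align*}
\VO&=\{u\colon\mR^n\to\mR:\ \|u\|^2_{\VO}:=\|u\|^2_{L^2(\Omega)}+\cE_\nu(u)<\infty\},\\
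H_\nu&=\{u\in L^2(\mR^n):\ \langle u,u\rangle_\nu<\infty\},\qquad
\HD=\{u\in H_\nu:\ u=0\text{ a.e. in }D^c\},
\end{align*}
for open $D\subset\mR^n$. The space $H_\nu$ is a Hilbert space with the inner product
\[
[u,v]=(u,v)_{\mR^n}+\langle u,v\rangle_\nu,
\]
and $\HD$ is a closed subspace. Translations are unitary on $H_\nu$, and multiplication by a bounded Lipschitz function is bounded on $H_\nu$. Note that $\HO$ consists of those elements of $\VO$ which vanish a.e. in $\Omega^c$.

A \emph{weak solution} of \eqref{DP} is a function $u\in\VO$ such that $u=g$ a.e. in $\Omega^c$ and $\langle u,\phi\rangle_\nu=(f,\phi)$ for all $\phi\in\HO$.

\begin{thm}[{\cite[Theorems 4.2, 4.7, 5.1 and Lemma 5.7]{R}}]\label{known}
For every nonzero $\nu$ satisfying \eqref{Levy} and every bounded open $\Omega$ the following hold.
\begin{enumerate}
\item[(a)] $\|u\|_2^2\le C(\nu,\Omega)\langle u,u\rangle_\nu$ for $u\in\HO$.
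\item[(b)] If $f\in L^2(\Omega)$ and $g$ is the restriction of an element of $\VO$, then \eqref{DP} has a unique weak solution.
\item[(c)] The weak solution is nonnegative if $f$ and $g$ are nonnegative, and bounded if $f$ and $g$ are bounded.
\end{enumerate}
\end{thm}

For $\eta\in\VO$ let $S\eta$ be the weak solution with $f=0$ and $g=\eta|_{\Omega^c}$. The operator $S$ is linear, $S1=1$, and
\begin{equation}\label{comp}
\eta_1\le\eta_2\ \text{ a.e. in }\Omega^c\quad\Longrightarrow\quad S\eta_1\le S\eta_2\ \text{ a.e.}
\end{equation}
For $f\in L^2(\Omega)$ let $Gf\in\HO$ be the weak solution with $g=0$. The Green operator $G$ is bounded, symmetric and positivity preserving on $L^2(\Omega)$. Extending $(A,B)\mapsto(\one_A,G\one_B)$ to a measure on $\Omega\times\Omega$ and disintegrating, we obtain a finite kernel with $Gf(x)=\int_\Omega f(y)\,G(x,dy)$ a.e. This defines $Gf$ for every $f\colon\Omega\to[0,\infty]$, and $(f_1,Gf_2)=(Gf_1,f_2)$ remains true for such functions.

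\section{Function spaces on the exterior}\label{sec:func}
For $x\in\Omega$ and Borel $A\subset\Omega^c$ put
\[
Ng(x)=\int_{\Omega^c}g(z)\,\nu_x(dz),\qquad \kappa(x)=\nu_x(\Omega^c),\qquad P(x,A)=\int_\Omega\nu_y(A)\,G(x,dy).
\]
We call $P$ the \emph{Poisson kernel}. We let $Pg=g$ in $\Omega^c$, and $Pg(x)=\int_{\Omega^c} g(w)\,P(x,dw)$ for those $x\in\Omega$ for which the integral makes sense. Thus $Pg=GNg$ in $\Omega$ if $g\ge0$, and in particular $P1=G\kappa$ there. If $g=0$ a.e., then $Pg=0$ a.e.

\begin{defi}
For $g\colon\Omega^c\to\mR$ we define
\begin{align*}
\cH_\nu(g)&=\frac12\int_\Omega\int_{\Omega^c}\int_{\Omega^c}(g(z)-g(w))^2\,P(x,dw)\,\nu_x(dz)\,dx,\\
\|g\|_*^2&=\int_\Omega\int_{\Omega^c}g(z)^2\,(1\wedge|x-z|^2)\,\nu_x(dz)\,dx,\\
\cD_\nu(g)&=\inf\{\cE_\nu(u):\ u\colon\mR^n\to\mR,\ u=g\text{ a.e. in }\Omega^c\}.
\end{align*}
The space $X_\nu^\Omega$ consists of all $g$ with $\|g\|^2_{X_\nu^\Omega}:=\|g\|_*^2+\cH_\nu(g)<\infty$.
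\end{defi}

The form $\cH_\nu$ is \eqref{Dintro} with $\gamma(dz,dw)=\int_\Omega\nu_x(dz)P(x,dw)\,dx$, the measure version of the interaction kernel of \cite{BGPR}. Weighted $L^2$ norms similar to $\|\cdot\|_*$ are used in \cite{BGPR,FK}. Note that $\|g\|_*<\infty$ for bounded $g$.

\begin{lem}\label{L2}
There is $C=C(\nu,\Omega)$ such that for every $u\colon\mR^n\to\mR$ and $g=u|_{\Omega^c}$,
\begin{equation}\label{L2eq}
C^{-1}\|u\|^2_{\VO}\le\|g\|_*^2+\cE_\nu(u)\le C\|u\|^2_{\VO}.
\end{equation}
The problem \eqref{DP} has a weak solution if and only if $\|g\|_*^2+\cD_\nu(g)<\infty$. In that case the solution with $f=0$ is the unique minimizer in the definition of $\cD_\nu(g)$.
\end{lem}
\begin{proof}
The measure $\mu(dy)=(1\wedge|y|^2)\nu(dy)$ is finite, nonzero and symmetric, and $\mu\le\nu$. From $g(z)^2\le2(u(z)-u(x))^2+2u(x)^2$ we get
\[
\|g\|_*^2\le2\cE_\nu(u)+2\mu(\mR^n)\|u\|^2_{L^2(\Omega)}.
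\]
Conversely, $v=\one_\Omega u^M$ belongs to $H_\mu^\Omega$, since $\mu$ is finite. By Theorem \ref{known}(a) for $\mu$,
\[
\|v\|_2^2\le C\langle v,v\rangle_\mu\le2C\big(\cE_\nu(u)+\|g\|_*^2\big).
\]
Letting $M\to\infty$ proves \eqref{L2eq}. The second assertion follows from \eqref{L2eq} and Theorem \ref{known}(b).

Finally, if $\|g\|_*<\infty$, then every extension $u$ of $g$ with finite energy lies in $\VO$, and $u-Su\in\HO$. Hence $\cE_\nu(u)=\cE_\nu(Su)+\cE_\nu(u-Su)$. By Theorem \ref{known}(a), the last term vanishes only if $u=Su$ a.e.
\end{proof}

We call $g\colon\Omega^c\to\mR$ \emph{tame} if $g$ and $N|g|$ are bounded. A bounded $g$ is tame if $\nu$ is finite, or if $g$ vanishes near $\overline\Omega$. We will use $P$ and $\cH_\nu$ only when
\begin{equation}\label{E}
\nu(\mR^n)<\infty\qquad\text{or}\qquad|\partial\Omega|=0.
\end{equation}
In the first case we put $Z_k=\Omega^c$, and otherwise $Z_k=\{z:\dist(z,\Omega)>1/k\}$. Then $\one_{Z_k}$ is tame and increases to $1$ a.e. in $\Omega^c$.

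\begin{lem}\label{tame}
If $g$ is tame, then $Pg$ is the weak solution of \eqref{DP} with $f=0$. If \eqref{E} holds, then $P1\le1$ a.e., and if $\nu$ is finite, then $P1=1$ a.e.
\end{lem}
\begin{proof}
Let $\bar g$ be $g$ extended by zero. Then $\cE_\nu(\bar g)=\int_\Omega N(g^2)\,dx<\infty$, and $\langle\bar g,\phi\rangle_\nu=-(Ng,\phi)$ for $\phi\in\HO$. So $Pg=\bar g+GNg$ is the weak solution. By \eqref{comp}, $P\one_{Z_k}\le S1=1$, and we let $k\to\infty$. If $\nu$ is finite, then $1$ is tame and $P1=S1=1$.
\end{proof}

\begin{exa}\label{series}
Let $a=\nu(\mR^n)<\infty$, and let $Qv(x)=\int_\Omega v\,d\nu_x$ on $L^2(\Omega)$. Then $Q$ is symmetric and $\langle v,v\rangle_\nu=a(v,v)-(Qv,v)$. Since $|(Qv,v)|\le(Q|v|,|v|)$, Theorem \ref{known}(a) gives $\|Q\|<a$. Therefore $G=\sum_{k\ge1}a^{-k}Q^{k-1}$, and
\[
\cH_\nu(g)=\frac12\sum_{k\ge1}a^{-k}\int_{\Omega^c}dx_0\int_\Omega\nu_{x_0}(dx_1)\cdots\int_\Omega\nu_{x_{k-1}}(dx_k)\int_{\Omega^c}\nu_{x_k}(dw)\,(g(x_0)-g(w))^2 .
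\]
\end{exa}

\section{Weak/variational solutions}\label{sec:weak}
\begin{defi}\label{adm}
We say that $\Omega$ is $\nu$-admissible if every point of $\partial\Omega$ lies in an open ball $B$ with the following property. There are orthonormal coordinates $x=(x',x_n)$ and a continuous $F\colon\mR^{n-1}\to\mR$ such that $\Omega\cap B=\{x_n>F(x')\}\cap B$ and
\begin{equation}\label{Fen}
\int_{\mR^n}\int_K1\wedge|F(x'+y')-F(x')|^2\,dx'\,\nu(dy)<\infty\qquad\text{for all compact }K\subset\mR^{n-1}.
\end{equation}
For $n=1$ we regard $\mR^0$ as a point of measure one.
\end{defi}

\begin{exa}
If $F$ is Lipschitz, or merely continuous and in $W^{1,2}_{loc}$, then the inner integral in \eqref{Fen} is at most $C_K(1\wedge|y|^2)$. Thus \emph{every bounded Lipschitz open set is $\nu$-admissible for every $\nu$}. A set of class $C^{0,\beta}$ is $\nu$-admissible if $\int1\wedge|y|^{2\beta}\,\nu(dy)<\infty$. For symmetric $\alpha$-stable measures, with any spectral measure, this means $\beta>\alpha/2$.
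\end{exa}

Here is our main result.

\begin{thm}\label{main}
Let $\nu\neq0$ satisfy \eqref{Levy}, and let $f\in L^2(\Omega)$ and $g\colon\Omega^c\to\mR$.
\begin{enumerate}
\item[(i)] Suppose that $\Omega$ is $\nu$-admissible, for instance Lipschitz. Then \eqref{DP} has a weak solution if and only if $g\in X_\nu^\Omega$. In that case the solution is unique, it equals $Gf+Pg$, and the Douglas identity holds:
\begin{equation}\label{Douglas}
\cE_\nu(Pg)=\cD_\nu(g)=\cH_\nu(g).
\end{equation}
Restriction to $\Omega^c$ maps $\VO$ boundedly onto $X_\nu^\Omega$, and $P$ is a bounded linear right inverse.
\item[(ii)] Let $\Omega$ be any bounded open set. If $\|g\|_*<\infty$, then $\cH_{\nu^\eps}(g)\uparrow\cD_\nu(g)$ as $\eps\downarrow0$. The problem \eqref{DP} has a weak solution if and only if $\|g\|_*<\infty$ and $\sup_\eps\cH_{\nu^\eps}(g)<\infty$.
\end{enumerate}
\end{thm}

The forms in (ii) are given explicitly by Example \ref{series}. We first show that \eqref{Douglas} follows from $P1=1$, and then we prove that $P1=1$ on admissible sets.

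\subsection{The Douglas identity}
The next lemma is a Hardy--Stein identity, cf. \cite{BDL,BGPR,KR}. We give a proof which needs no regularity of harmonic functions.

\begin{lem}\label{HS}
Assume \eqref{E}. If $g$ is bounded and $u=Pg$, then $P(g^2)-u^2=G\Gamma(u)$ a.e. in $\Omega$.
\end{lem}
\begin{proof}
Fix a bounded $b\ge0$ on $\Omega$. Then $\phi=Gb$ is bounded and nonnegative. By the symmetry of $G$, it suffices to show that
\begin{equation}\label{HSw}
(b,P(g^2)-u^2)=(\phi,\Gamma(u)).
\end{equation}
Assume first that $g$ is tame. Then so is $g^2$. By Lemma \ref{tame}, $u$ and $P(g^2)$ are bounded weak solutions with $f=0$. Hence $u^2\in\VO$, $u\phi\in\HO$ and $P(g^2)-u^2\in\HO$. We integrate the identity
\begin{multline*}
(u(x)^2-u(y)^2)(\phi(x)-\phi(y))\\
=2(u(x)-u(y))(u(x)\phi(x)-u(y)\phi(y))-(u(x)-u(y))^2(\phi(x)+\phi(y))
\end{multline*}
against $\frac12J$, and get $\langle u^2,\phi\rangle_\nu=2\langle u,u\phi\rangle_\nu-(\phi,\Gamma(u))=-(\phi,\Gamma(u))$. Therefore
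\[
(b,P(g^2)-u^2)=\langle\phi,P(g^2)-u^2\rangle_\nu=(\phi,\Gamma(u)).
\]

For general bounded $g$, let $g_k=g\one_{Z_k}$ and $u_k=Pg_k$. Since $P1\le1$, we have $u_k\to u$ and $P(g_k^2)\to P(g^2)$ boundedly a.e. in $\mR^n$. For $m>k$, \eqref{HSw} applied to $g_m-g_k$ gives $(\phi,\Gamma(u_m-u_k))\le(b,P((g-g_k)^2))$. By Fatou's lemma,
\[
(\phi,\Gamma(u-u_k))\le(b,P((g-g_k)^2))\longrightarrow0\qquad\text{as }k\to\infty.
\]
The triangle inequality in $L^2(\phi(x)J(dx,dy))$ now yields $(\phi,\Gamma(u_k))\to(\phi,\Gamma(u))$. Thus \eqref{HSw} passes to the limit.
\end{proof}

The computation leading to \eqref{Dbdd} below follows the approach of \cite{BGPR}.

\begin{prop}\label{red}
Assume \eqref{E} and $P1=1$ a.e. Then $\cH_\nu(g)\le\cD_\nu(g)$ for every $g$. If $g\in X_\nu^\Omega$, then $P|g|<\infty$ a.e., $Pg$ is the weak solution with $f=0$, and \eqref{Douglas} holds. In particular, $\cH_\nu(g)=\cD_\nu(g)$ whenever $\|g\|_*<\infty$.
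\end{prop}
\begin{proof}
Let first $|g|\le M$ and $u=Pg$. For a.e. $x\in\Omega$, $P(x,\cdot)$ is a probability measure, and Lemma \ref{HS} gives
\[
\int_{\Omega^c}(g(z)-g(w))^2\,P(x,dw)=(g(z)-u(x))^2+G\Gamma(u)(x),\qquad z\in\Omega^c.
\]
We integrate over $\Omega\times\Omega^c$ against $J(dx,dz)$. Since $(\kappa,G\Gamma(u))=(G\kappa,\Gamma(u))=(1,\Gamma(u))$, we obtain the following equality in $[0,\infty]$:
\begin{equation}\label{Dbdd}
2\cH_\nu(g)=\iint_{\Omega\times\Omega^c}(u(x)-u(z))^2\,J(dx,dz)+\int_\Omega\Gamma(u)\,dx=2\cE_\nu(Pg).
\end{equation}
If $\cD_\nu(g)<\infty$, then by Lemma \ref{L2} there is a weak solution $v$ with data $0$ and $g$. By \eqref{comp} and Lemma \ref{tame},
\[
M\pm v\ge P\big((M\pm g)\one_{Z_k}\big)\longrightarrow M\pm Pg\qquad\text{a.e.}
\]
Hence $v=Pg$, and $\cH_\nu(g)=\cE_\nu(v)=\cD_\nu(g)$. Thus $\cH_\nu\le\cD_\nu$ on bounded functions.

For arbitrary $g$ we get $\cH_\nu(g^M)\le\cD_\nu(g^M)\le\cD_\nu(g)$, because truncation does not increase increments. By monotone convergence, $\cH_\nu(g)\le\cD_\nu(g)$.

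Now let $g\in X_\nu^\Omega$. By \eqref{Dbdd} and \eqref{L2eq}, the functions $P(|g|\wedge M)$ are bounded in $L^2(\Omega)$ uniformly in $M$. So $P|g|\in L^2(\Omega)$, and $P(g^M)\to Pg$ a.e. Fatou's lemma and \eqref{Dbdd} give
\[
\cE_\nu(Pg)\le\lim_{M\to\infty}\cH_\nu(g^M)=\cH_\nu(g)\le\cD_\nu(g)\le\cE_\nu(Pg).
\]
This proves \eqref{Douglas}. By Lemma \ref{L2}, the minimizer $Pg$ is the weak solution.
\end{proof}

\subsection{The mass of the Poisson kernel}
\begin{thm}\label{mass}
If $\Omega$ is $\nu$-admissible, then $P1=1$ a.e.
\end{thm}

We begin with an epigraph. There, for smooth data, a solution and its translate by $h$ differ by $O(h^{1/2})$ in $H_\nu$, while a cutoff function of a boundary layer of width $h$ has norm $o(h^{-1/2})$. The product of these two norms bounds the flux through the boundary.

Let $F$ be continuous and satisfy \eqref{Fen}, and let $\zeta\colon\mR^{n-1}\to[0,1]$ be Lipschitz with compact support. Put
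\[
d(x)=x_n-F(x'),\qquad D=\{d>0\},\qquad \eta_h(x)=\zeta(x')\,\theta(d(x)/h),\quad 0<h\le1.
\]

\begin{lem}\label{cut}
We have $\eta_h\in H_\nu$, and $h\,[\eta_h,\eta_h]\to0$ as $h\to0$.
\end{lem}
\begin{proof}
Clearly $\|\eta_h\|_2^2\le Ch$. For $\delta\in\mR$,
\[
\int_\mR\big(\theta((t+\delta)/h)-\theta(t/h)\big)^2\,dt\le2h^{-1}(h^2\wedge\delta^2).
\]
The increment $\delta(x',y):=d(x+y)-d(x)=y_n-F(x'+y')+F(x')$ does not depend on $x_n$. We write
\[
\eta_h(x+y)-\eta_h(x)=\big(\zeta(x'+y')-\zeta(x')\big)\theta\Big(\frac{d(x+y)}h\Big)+\zeta(x')\Big(\theta\Big(\frac{d(x+y)}h\Big)-\theta\Big(\frac{d(x)}h\Big)\Big).
\]
Integrating first in $x_n$, we get
\[
h\int_{\mR^n}(\eta_h(x+y)-\eta_h(x))^2\,dx\le Ch^2(1\wedge|y|^2)+4\int_{\supp\zeta}h^2\wedge\delta(x',y)^2\,dx'.
\]
The right-hand side decreases to $0$ as $h\downarrow0$. For $h=1$ it is $\nu$-integrable, by \eqref{Levy} and \eqref{Fen}. The dominated convergence theorem ends the proof.
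\end{proof}

For $f\in L^2(\mR^n)$, let $Rf$ be the unique element of $\HD$ with $[Rf,\phi]=(f,\phi)_{\mR^n}$ for all $\phi\in\HD$. We define
\[
\Lambda_f(\eta)=(f,\eta)_{\mR^n}-[Rf,\eta],\qquad\eta\in H_\nu .
\]
This functional vanishes on $\HD$.

\begin{lem}\label{flux}
For every $f\in L^2(\mR^n)$ we have $\Lambda_f(\eta_h)\to0$ as $h\to0$.
\end{lem}
\begin{proof}
Let first $f\in C_c^\infty(\mR^n)$ and $u=Rf$. For $h>0$ the unitary operator $T_h$ maps $\HD$ into itself. Hence
\begin{equation}\label{shift}
[u-T_hu,u-T_hu]=2[u,u-T_hu]=2(f,u-T_hu)_{\mR^n}=2(f-T_{-h}f,u)_{\mR^n}\le C_fh .
\end{equation}
The function $T_h\eta_h=\zeta\,\theta(d/h-1)$ vanishes on $D^c$, so $\Lambda_f(T_h\eta_h)=0$. It follows that
\[
\Lambda_f(\eta_h)=\Lambda_f(\eta_h-T_h\eta_h)=(f-T_{-h}f,\eta_h)_{\mR^n}-[u-T_{-h}u,\eta_h].
\]
The functions $u-T_{-h}u$ and $u-T_hu$ have the same norm in $H_\nu$. By \eqref{shift} and Lemma \ref{cut},
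\[
|\Lambda_f(\eta_h)|\le C_f'\,h^{1/2}\,[\eta_h,\eta_h]^{1/2}\longrightarrow0 .
\]

To pass to general $f$, let $\Pi$ be the orthogonal projection of $H_\nu$ onto $\HD$, and let $w_h=\eta_h-\Pi\eta_h$. Since $[Rf,\eta_h]=[Rf,\Pi\eta_h]=(f,\Pi\eta_h)_{\mR^n}$, we have $\Lambda_f(\eta_h)=(f,w_h)_{\mR^n}$. As $C_c^\infty(\mR^n)$ is dense in $L^2(\mR^n)$, it remains to show that $\sup_{h\le1}\|w_h\|_2<\infty$.

Suppose that $w\in H_\nu$ is orthogonal to $\HD$ and $w\ge0$ a.e. in $D^c$. Then $w_-\in\HD$ and $0=[w,w_-]\le-[w_-,w_-]$, so $w\ge0$ a.e. Since $0\le\eta_h\le\eta_1$, this applies to $w_h$ and to $w_1-w_h$. Thus $0\le w_h\le w_1\in L^2(\mR^n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mass}]
Graphs of continuous functions are null sets, so $|\partial\Omega|=0$, and $P1\le1$ by Lemma \ref{tame}. Let $s=G1$. For $\eta\in H_\nu$ we have $\eta-S\eta\in\HO$ and $\langle s,S\eta\rangle_\nu=0$. Therefore
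\begin{equation}\label{Seta}
(1,S\eta)=(1,\eta)-\langle s,\eta\rangle_\nu .
\end{equation}

Take $B$ and $F$ from Definition \ref{adm}, so that $\Omega\cap B=D\cap B$, and let $\chi\in C_c^\infty(B)$. We claim that
\begin{equation}\label{commut}
|\langle s,\chi\eta\rangle_\nu-\langle\chi s,\eta\rangle_\nu|\le C\|\eta\|_2,\qquad\eta\in H_\nu .
\end{equation}
With $\nu^\eps$ in place of $\nu$, the difference of the two forms equals
\begin{multline*}
\frac12\iint(\chi(x)-\chi(y))\big(s(x)\eta(y)-s(y)\eta(x)\big)\,\nu^\eps_x(dy)\,dx\\
=\int\eta(x)\Big(\int(\chi(x)-\chi(y))(s(x)-s(y))\,\nu_x^\eps(dy)-s(x)\int(\chi(x)-\chi(y))\,\nu^\eps_x(dy)\Big)dx .
\end{multline*}
By the Cauchy--Schwarz inequality, the first inner integral is at most $C\,\Gamma(s)(x)^{1/2}$ in absolute value, and $\Gamma(s)^{1/2}\in L^2(\mR^n)$. The second is bounded uniformly in $x$ and $\eps$, by the symmetry of $\nu$ and Taylor's formula. Letting $\eps\to0$ gives \eqref{commut}.

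By \eqref{Seta}, \eqref{commut} and the Riesz theorem, there is $f\in L^2(\mR^n)$ such that
\[
(1,S(\chi\eta))=(f,\eta)_{\mR^n}-[\chi s,\eta],\qquad\eta\in H_\nu .
\]
If $\eta\in\HD$, then $\chi\eta\in\HO$, and the left-hand side is zero. Since $\chi s\in\HD$, this means that $\chi s=Rf$. Lemma \ref{flux} now yields
\begin{equation}\label{local}
(1,S(\chi\eta_h))=\Lambda_f(\eta_h)\longrightarrow0\qquad\text{as }h\to0 .
\end{equation}

Cover $\partial\Omega$ by finitely many such balls $B_i$, and choose nonnegative $\chi_i\in C_c^\infty(B_i)$ with $\sum_i\chi_i=1$ on $\partial\Omega$. In the coordinates of $B_i$, construct $\eta_h^i$ using a function $\zeta$ equal to $1$ on the projection of $B_i$. Then $\Theta_h=\sum_i\chi_i\eta^i_h\in H_\nu$ is continuous, nonnegative, and equal to $1$ on $\partial\Omega$. The closed set $A=\Omega^c\cap\{\Theta_h\le\frac12\}$ is disjoint from $\overline\Omega$, so $\one_A$ is tame. On $\Omega^c$ we have $1\le2\Theta_h+\one_A$. By \eqref{comp} and Lemma \ref{tame},
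\[
1\le2S\Theta_h+P\one_A\le2S\Theta_h+P1\qquad\text{a.e. in }\Omega .
\]
Hence $\int_\Omega(1-P1)\,dx\le2(1,S\Theta_h)$, which tends to $0$ by \eqref{local}. As $P1\le1$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) By Theorem \ref{mass}, Proposition \ref{red} applies. Together with Lemma \ref{L2}, it gives the solvability criterion and \eqref{Douglas}. By linearity $Gf+Pg$ is a weak solution, and it is unique by Theorem \ref{known}(b). The bounds for the restriction and for $P$ follow from \eqref{L2eq}, \eqref{Douglas} and $\cH_\nu(u|_{\Omega^c})\le\cE_\nu(u)$.

(ii) Let $\|g\|_*<\infty$. The corresponding norm for $\nu^\eps$ is then finite as well. By Lemma \ref{tame} and Proposition \ref{red}, $\cH_{\nu^\eps}(g)=\cD_{\nu^\eps}(g)$. As $\eps\downarrow0$, this quantity increases to some $m\le\cD_\nu(g)$.

Suppose that $m<\infty$, and let $u_\eps$ be the minimizer for $\cD_{\nu^\eps}(g)$. Then $\cE_{\nu^\delta}(u_\eps)\le m$ for $\eps<\delta$. By \eqref{L2eq} for one fixed $\nu^\delta$, the functions $u_\eps$, $\eps<\delta$, are bounded in $L^2(\Omega)$. Let $u$ be a weak limit in $L^2(\Omega)$ along a sequence $\eps\to0$, extended by $g$. For each $\delta$, the functional $v\mapsto\cE_{\nu^\delta}(v\one_\Omega+g\one_{\Omega^c})$ is convex on $L^2(\Omega)$, and lower semicontinuous by Fatou's lemma. It is therefore weakly lower semicontinuous, and so $\cE_{\nu^\delta}(u)\le m$. Letting $\delta\to0$, we get $\cD_\nu(g)\le\cE_\nu(u)\le m$. The solvability criterion follows from Lemma \ref{L2}.
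\end{proof}

\section{Connection with L\'evy processes}\label{sec:prob}
Let $(X_t)$ be the L\'evy process with characteristic exponent $\int(1-\cos\xi\cdot y)\,\nu(dy)$, and let $\tau=\inf\{t\ge0:X_t\notin\Omega\}$. This time is almost surely finite, since $\Omega$ is bounded and $\nu\ne0$. The Dirichlet form of the process is $\langle\cdot,\cdot\rangle_\nu$ on $H_\nu$. We need two standard facts. First, the form of the process killed at $\tau$ is the restriction of $\langle\cdot,\cdot\rangle_\nu$ to the closure of $C_c^\infty(\Omega)$ in $H_\nu$, see \cite[Example 1.4.1 and Section 4.4]{FOT}. Second, the Ikeda--Watanabe formula \cite{IW} holds:
\begin{equation}\label{IWf}
\mP^x(X_\tau\in A)=\mE^x\int_0^\tau\nu(A-X_t)\,dt,\qquad x\in\Omega,\quad \dist(A,\Omega)>0 .
\end{equation}

\begin{cor}\label{creep}
If $\Omega$ is $\nu$-admissible, for instance Lipschitz, then $\mP^x(X_\tau\in\partial\Omega)=0$ for a.e. $x\in\Omega$. If $X_t$ has a density for every $t>0$, then this holds for every $x\in\Omega$.
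\end{cor}
\begin{proof}
We recall the usual argument that $C_c^\infty(\Omega)$ is dense in $\HO$, cf. \cite[Appendix]{BGPR}. By Plancherel's theorem, small translations and mollifications converge strongly to the identity on $H_\nu$. A partition of unity splits $u\in\HO$ into a function compactly supported in $\Omega$ and finitely many functions $\chi u$, with $\chi\in C_c^\infty(B)$ and $B$ as in Definition \ref{adm}. In the coordinates of $B$, the function $T_h(\chi u)$ has compact support in $\Omega$ for small $h>0$, and it remains to mollify.

Consequently, $Gf(x)=\mE^x\int_0^\tau f(X_t)\,dt$ a.e. for every $f\ge0$. By \eqref{IWf}, monotone convergence, $|\partial\Omega|=0$ and Theorem \ref{mass}, we get $\mP^x(X_\tau\notin\overline\Omega)=P1(x)=1$ for a.e. $x\in\Omega$.

Let $p(x)=\mP^x(X_\tau\in\partial\Omega)$. By the Markov property, $p(x)\le\mP^x(\tau\le t)+\mE^x[p(X_t);X_t\in\Omega]$ for $x\in\Omega$. If $X_t$ has a density, then the last term is zero, and we let $t\to0$.
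\end{proof}

\begin{rem}
In general the exceptional set is needed: take $\nu=\delta_1+\delta_{-1}$, $\Omega=(0,2)$ and $x=1$.
\end{rem}

\section{Optimality of the Lipschitz condition}\label{sec:sharp}
\begin{thm}\label{sharp}
Let $\omega\colon[0,\infty)\to[0,\infty)$ be continuous, concave and increasing, with $\omega(0)=0$ and $\omega(r)/r\to\infty$ as $r\to0$. There exist a measure $\nu$ on $\mR^2$ satisfying \eqref{Levy}, a bounded domain $\Omega$ whose boundary is locally the graph of a function with modulus of continuity $O(\omega)$, and a bounded $g\in X_\nu^\Omega$, such that $\cD_\nu(g)=\infty$. In particular, \eqref{DP} has no weak solution with exterior data $g$.
\end{thm}

By Proposition \ref{red}, the equality $P1=1$ also fails for these $\nu$ and $\Omega$. The boundary will be a sum of increasingly steep sawtooth functions. The finer teeth are invisible to the longer jumps, but they stop the process before it can leave by such a jump.

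\begin{proof}
Below, $C$ denotes absolute constants.

\medskip\noindent\emph{Step 1. The construction.}
Let $\lambda_0=1$ and $\lambda_k=2^{4^k}$ for $k\ge1$. Then $\lambda_{k+1}=\lambda_k^4$ and $\lambda_0+\dots+\lambda_{k-1}\le\lambda_k/2$ for $k\ge1$. Choose successively negative powers of two $\ell_0,\ell_1,\dots$ so small that
\begin{equation}\label{param}
\lambda_{k+1}\ell_k\le2^{-k-3}(1\wedge\omega(\ell_k)),\qquad \lambda_{k+1}\ell_{k+1}\le2^{-k-4}\lambda_k\ell_k,\qquad k\ge0 .
\end{equation}
For $k\ge1$ put
\[
a_k=4^{-k}\ell_k^{-2},\qquad j_k=2\lambda_k\ell_k,\qquad q_k=2^{-k}\lambda_k,\qquad r_k=2j_k/\lambda_{k+1}=4\ell_k\lambda_k^{-3}.
\]
Then $a_kj_k^2=4q_k^2$, $j_1\le\frac18$, $j_{k+1}\le j_k/16$, and $r_k/\ell_{k+1}=4j_k/j_{k+1}$ is an integer. Define
\begin{gather*}
\nu=\sum_{k\ge1}a_k(\delta_{\ell_ke_1}+\delta_{-\ell_ke_1}),\qquad F(t)=|t|+\sum_{k\ge1}\lambda_k\dist(t,\ell_{k-1}\mZ),\\
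\Omega=\{x\in\mR^2:\ F(x_1)\vee(2|x_1|-2)<x_2<6\},\qquad d(x)=x_2-F(x_1).
\end{gather*}
The measure $\nu$ satisfies \eqref{Levy}, and $\langle w,w\rangle_\nu=\sum_ka_k\|w(\cdot+\ell_ke_1)-w\|_2^2$.

By \eqref{param}, $|t|\le F(t)\le|t|+\frac18$. Over a distance $r$, the $k$-th term of the series for $F$ changes by at most $\lambda_k(r\wedge\ell_{k-1})\le2^{-k-2}\omega(r)$, by the concavity of $\omega$. Near the corners $(\pm4,6)$ the boundary of $\Omega$ is polygonal. Thus $\Omega$ is a bounded domain of the required regularity. In particular $|\partial\Omega|=0$ and $P1\le1$. Moreover, $\Omega\subset\{d>0\}$, and these two sets coincide in the half-plane $\{x_2<2\}$.

The terms of $F$ with index greater than $k$ are $\ell_k$-periodic. The terms with index less than $k$, together with $|t|$, form a function with Lipschitz constant at most $\lambda_k/2$. This gives two facts.
\begin{enumerate}
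\item[(F1)] $|F(t\pm\ell_k)-F(t)|\le\frac34j_k$ for all $t$.
\item[(F2)] If $r$ is a positive integer multiple of $\ell_k$ and $\dist(t,\frac12\ell_{k-1}\mZ)>r$, then one of the numbers $F(t\pm r)-F(t)$ is at least $\lambda_kr/2$, and the other is at most $-\lambda_kr/2$.
\end{enumerate}

\medskip\noindent\emph{Step 2. Two inequalities in boundary layers.}
Let
\[
I_k=\{t:\dist(t,\tfrac12\ell_k\mZ)>r_k\},\qquad U_k=\{x:\ x_1\in I_k,\ |x_1|<2,\ 0<d(x)\le j_k\}.
\]
For $x\in U_k$, (F2) with index $k+1$ and $r=r_k$ shows that one of the points $x\pm r_ke_1$ lies in $\{d\le0\}\subset\Omega^c$. Hence for $w\in\HO$,
\[
\int_{U_k}w^2\,dx\le2\|w(\cdot+r_ke_1)-w\|_2^2\le\frac{2r_k^2}{\ell_{k+1}^2a_{k+1}}\langle w,w\rangle_\nu=\frac{8j_k^2}{q_{k+1}^2}\langle w,w\rangle_\nu .
\]
Since $|U_k|\le4j_k$, we obtain
\begin{equation}\label{Hardy}
\int_{U_k}|w|\,dx\le Cj_k^{3/2}q_{k+1}^{-1}\langle w,w\rangle_\nu^{1/2}.
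\end{equation}
Write $\kappa=\sum_i\kappa_i$, where $\kappa_i(x)=a_i\big(\one_{\Omega^c}(x+\ell_ie_1)+\one_{\Omega^c}(x-\ell_ie_1)\big)$. We claim that if $w\in\HO$ vanishes on $\{x_2\ge2\}$, then
\begin{equation}\label{kill}
(|w|,\kappa_i)\le C2^{-i}j_i^{-1/2}\langle w,w\rangle_\nu^{1/2}.
\end{equation}
By (F1), the points of $\Omega\cap\{x_2<2\}$ at which $\kappa_i>0$ lie in $U_i\cup E_i$, where
\[
E_i=\{x:\ x_1\notin I_i,\ |x_1|<2,\ 0<d(x)\le j_i\},\qquad |E_i|\le Cj_i\lambda_i^{-3}.
\]
On $U_i$ we use $\kappa_i\le2a_i$, \eqref{Hardy}, and $a_ij_i^2/q_{i+1}=4q_i^2/q_{i+1}\le C2^{-i}$. On $E_i$ we use the Cauchy--Schwarz inequality with
\[
(w^2,\kappa_i)\le\langle w,w\rangle_\nu,\qquad \int_{E_i}\kappa_i\,dx\le Ca_ij_i\lambda_i^{-3}\le C4^{-i}j_i^{-1}.
\]
This proves \eqref{kill}.

\medskip\noindent\emph{Step 3. The function $P1$ is small near the boundary.}
Fix $k\ge1$. Let
\[
f_k(x)=\one_{I_k\cap(-1,1)}(x_1)\,\theta(d(x)/j_k),\qquad u=G(f_k|_\Omega)\ge0 .
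\]
All jumps are horizontal, so $v=u\one_{\{x_2>3/2\}}$ belongs to $\HO$, and $\langle v,v\rangle_\nu=\langle u,v\rangle_\nu=(f_k,v)=0$. Thus $u=0$ a.e. in $\{x_2>\frac32\}$. For $0<h\le\frac14$, the function $T_hu$ therefore belongs to $\HO$ and vanishes a.e. in $\{x_2\ge2\}\cup\{d\le h\}$.

Put $Y=\int_{U_k}u\,dx$. We have $\langle u,u\rangle_\nu=(f_k,u)\le Y$, so \eqref{Hardy} gives $Y\le Cj_k^3q_{k+1}^{-2}$. In $\Omega$ we have $f_k-T_{-h}f_k\le(h/j_k)\one_{U_k}$. As in \eqref{shift},
\[
\langle u-T_hu,u-T_hu\rangle_\nu=2(f_k-T_{-h}f_k,u)\le Ch\,j_k^2q_{k+1}^{-2}.
\]
We take $h=j_i$. Since $\kappa_iT_{j_i}u=0$ a.e. in $\Omega$, \eqref{kill} yields
\[
(u,\kappa_i)=(u-T_{j_i}u,\kappa_i)\le C2^{-i}j_k/q_{k+1}.
\]
Summing over $i$, we get
\begin{equation}\label{small}
(f_k,P1)=(u,\kappa)\le Cj_k/q_{k+1}\le C2^{-k}j_k .
\end{equation}

\medskip\noindent\emph{Step 4. Indicators with a small Douglas integral.}
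Let $m_k=a_kj_k$ and
\[
A_k=\Big\{z:\ z_1\in I_k,\ |z_1|<\tfrac12,\ \dist(z_1,\tfrac12\ell_{k-1}\mZ)>\ell_k,\ -\tfrac18j_k<d(z)<-\tfrac1{16}j_k\Big\}.
\]
These sets are pairwise disjoint. Each has positive distance from $\Omega$, so $\one_{A_k}$ is tame. The conditions on $z_1$ remove from $(-\frac12,\frac12)$ a set of measure at most $4r_k/\ell_k+4\ell_k/\ell_{k-1}\le\frac12$. Hence $j_k/32\le|A_k|\le j_k/16$.

For $z\in A_k$, (F2) with $r=\ell_k$ shows that one of the points $z\pm\ell_ke_1$ lies in $\Omega$. Therefore
\begin{equation}\label{lower}
(N\one_{A_k},1)\ge a_k|A_k|\ge m_k/32 .
\end{equation}
In $\Omega$ we have $N\one_{A_k}=\sum_ib_i$, where $b_i(x)=a_i\big(\one_{A_k}(x+\ell_ie_1)+\one_{A_k}(x-\ell_ie_1)\big)$. By (F1), $b_i=0$ in $\Omega$ for $i>k$. If $x\in\Omega$ and $b_k(x)>0$, then $x_1\in I_k\cap(-1,1)$ and $0<d(x)\le\frac34j_k$. Thus $b_k\le8a_kf_k$ in $\Omega$. Finally, \eqref{param} gives $a_i/a_{i+1}\le4^{-i-3}$, so
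\[
\sum_{i<k}(b_i,1)\le2|A_k|\sum_{i<k}a_i\le C2^{-k}m_k.
\]
These estimates, \eqref{small} and $P1\le1$ imply
\begin{equation}\label{upper}
(N\one_{A_k},P1)\le C2^{-k}m_k .
\end{equation}
By the symmetry of $G$ and \eqref{upper},
\[
\cH_\nu(\one_{A_k})=(N\one_{A_k},P\one_{\Omega^c\setminus A_k})\le C2^{-k}m_k .
\]
On the other hand, Lemmas \ref{L2} and \ref{tame}, \eqref{lower} and \eqref{upper} give
\[
\cD_\nu(\one_{A_k})=\cE_\nu(P\one_{A_k},\one_{A_k})=(N\one_{A_k},1-P\one_{A_k})\ge\big(\tfrac1{32}-C2^{-k}\big)m_k .
\]

\medskip\noindent\emph{Step 5. The exterior data.}
Let $c_k=(k/m_k)^{1/2}$ and $g=\sum_kc_k\one_{A_k}$. Since $m_k=2\cdot4^{-k}\lambda_k/\ell_k$, we have $m_{k+1}\ge8m_k$, and so $c_{k+1}\le c_k/2$. Thus $g$ is bounded and $\|g\|_*<\infty$. By Minkowski's inequality,
\[
\cH_\nu(g)^{1/2}\le\sum_kc_k\cH_\nu(\one_{A_k})^{1/2}\le C\sum_k(k2^{-k})^{1/2}<\infty .
\]
The function $\Psi_k(t)=(c_k-2|t-c_k|)_+$ has Lipschitz constant $2$, and $\Psi_k\circ g=c_k\one_{A_k}$. Composing the extensions of $g$ with $\Psi_k$, we find that
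\[
4\cD_\nu(g)\ge c_k^2\,\cD_\nu(\one_{A_k})\ge k\big(\tfrac1{32}-C2^{-k}\big)
\]
for every $k$. Hence $\cD_\nu(g)=\infty$.
\end{proof}

\end{document}
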